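\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\clb}{\mathcal{B}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\ran}{ran}

\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Definition}[Theorem]{\sc Definition}

\begin{document}

\title[A short proof for factors of hypercontractions]{A short proof of the model theorem for factors of hypercontractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A13, 47A20, 47A45, 46E22, 47B32}
\keywords{Hypercontraction, weighted Bergman space, commuting contractions, dilation}

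\begin{abstract}
Bhattacharjee and Das characterized a class of contractive factors of
$m$-hypercontractions by dilating them on weighted Bergman spaces. We give a
short, self-contained proof of their theorem which treats the pure and the
general case together. It needs no transfer functions, no intermediate
positivity and no earlier dilation theorem.
\end{abstract}

\maketitle

\section{Introduction}

Berger, Coburn and Lebow \cite{BCL} found all the ways of writing a pure
isometry as a product of two commuting isometries. Up to unitary equivalence,
the factors are the operators of multiplication by
\begin{equation}\label{symbols}
\Phi(z)=(P+zP^{\perp})U^*\quad\text{and}\quad \Psi(z)=U(P^{\perp}+zP)
\qquad(z\in\D)
\end{equation}
on an $\cle$-valued Hardy space over the unit disc $\D$. Here, and whenever we
speak of a \emph{triple} $(\cle,U,P)$, $U$ is a unitary and $P$ is an
orthogonal projection on the Hilbert space $\cle$, and $P^\perp=I-P$.
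Das, Sarkar and Sarkar \cite{DSS} showed that compressions of these multipliers
give all commuting contractive factors of a pure contraction, and Sau
\cite{Sau} treated arbitrary contractions (see also \cite{BS2}).
Bhattacharjee and Das \cite{BD} then carried the theory over to Agler's
hypercontractions \cite{Ag}. The purpose of this article is to give a short
proof of their theorem. Its statement requires some notation.

For $n\in\N=\{1,2,\dots\}$, let $w_{n,k}=\binom{n+k-1}{k}$ be the coefficient
of $t^k$ in $(1-t)^{-n}$. These weights are non-decreasing in both $n$ and $k$.
The weighted Bergman space $A^2_n(\cle)$ consists of the $\cle$-valued analytic
functions $f(z)=\sum_{k\ge0}\hat f(k)z^k$ on $\D$ with
\[
\|f\|^2=\sum_{k=0}^\infty w_{n,k}^{-1}\|\hat f(k)\|^2<\infty .
\]
For a bounded operator $T$ on a Hilbert space $\clh$, define
\begin{equation}\label{recursion}
\Delta_0=I_{\clh},\qquad \Delta_{n+1}=\Delta_n-T\Delta_nT^*\quad(n\ge0).
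\end{equation}
Thus $\Delta_n=\sum_{k=0}^n(-1)^k\binom nkT^kT^{*k}$, which is written
$K_n^{-1}(T,T^*)$ in \cite{BD}. A contraction $T$ is an
\emph{$m$-hypercontraction} if $\Delta_m\ge0$, and it is \emph{pure} if
$T^{*k}\to0$ strongly.

\begin{Definition}[\cite{BD}]
Let $m\in\N$. The class $\clf_m(\clh)$ consists of the pairs $(T_1,T_2)$ of
commuting contractions on $\clh$ such that
\begin{equation}\label{class}
\Delta_{m-1}-T_i\Delta_{m-1}T_i^*\ge0\qquad(i=1,2),
\end{equation}
where $\Delta_{m-1}$ is formed from $T=T_1T_2$.
\end{Definition}

A tuple $(S_1,\dots,S_n)$ on $\clh$ \emph{dilates} to a tuple
$(R_1,\dots,R_n)$ on $\clk$ if $\Pi S_i^*=R_i^*\Pi$ for all $i$ and some
isometry $\Pi:\clh\to\clk$. Equivalently, there is a joint
$(R_1^*,\dots,R_n^*)$-invariant subspace $\clq$ of $\clk$, namely $\ran\Pi$,
such that $S_i\cong P_{\clq}R_i|_{\clq}$ for all $i$ by one and the same
unitary. The following statement contains the main theorem of \cite{BD} and the
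dilation results behind it (Theorems 5.1, 4.2 and 4.4 there; we use the
numbering of the arXiv version).

\begin{Theorem}[Bhattacharjee and Das]\label{main}
Let $m\in\N$ and $T_1,T_2,T\in\clb(\clh)$. The following conditions are
equivalent.
\begin{enumerate}
\item[\textup{(i)}] $(T_1,T_2)\in\clf_m(\clh)$ and $T=T_1T_2$.
\item[\textup{(ii)}] There are a triple $(\cle,U,P)$ and commuting unitaries
$W_1,W_2$ on a Hilbert space $\clr$ such that $(T_1,T_2,T)$ dilates to
\begin{equation}\label{model}
(M_\Phi\oplus W_1,\ M_\Psi\oplus W_2,\ M_z\oplus W)
\quad\text{on } A^2_m(\cle)\oplus\clr,
\end{equation}
where $W=W_1W_2$ and $\Phi,\Psi$ are given by \eqref{symbols}.
\end{enumerate}
When they hold, $T$ is an $m$-hypercontraction. If moreover $T$ is pure, one can
take $\clr=\{0\}$.
\end{Theorem}

The proof in \cite{BD} first dilates $T$ and then lifts the factors. It does so
by transfer functions on the Bergman summand, and by inductions on the order of
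hypercontractivity on the unitary summand. Transfer functions also underlie the
later lifting theorem of Barik, Bhattacharjee and Das \cite{BBD}, which concerns
the pure case and lifts one operator at a time.

We dilate the three operators at once, by reading the orbit
$(T^{*k}h)_{k\ge0}$ in two ways. Its image under a fixed operator $C$ is an
element of $A^2_m(\cle)$, and its tail is an element of $\clr$. The factors act
on orbits term by term, so the intertwining relations can be read off. The only
analytic point is that no norm is lost, and this is a telescoping sum.

The ingredients have precedents. The unitary $U$ below comes from And\^o's
argument \cite{An}, and both $U$ and $C$ are essentially those of
\cite{DSS,BD}. The norm identity of Lemma~\ref{norm} is known in the model
theory of a single hypercontraction (see Olofsson \cite{O1,O2} and
\cite[Section 2]{BDDP}), and we claim no novelty for it or for the device of
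summing differences. The space $\clr$ is a realization of the unitary asymptote
of $T^*$ \cite{Ke} as an inductive limit, in the spirit of \cite{Do}. That the
factors induce unitaries on such a space is shown in \cite{Sau} and
\cite[Section 2.5]{BS1}. Our contribution is the direct route from these ideas
to Theorem~\ref{main}. Everything we use is proved below.

The article is organized as follows. Section~\ref{sec-norm} introduces
coordinates on $A^2_m(\cle)$ and proves the norm identity. The dilation is built
in Section~\ref{sec-dilation}. Section~\ref{sec-factorization} contains the
converse and the remaining factorization results of \cite{BD}. The last section
compares the two proofs.

\section{Bergman shifts and hypercontractions}\label{sec-norm}

Fix $m\in\N$. From now on we identify the function
$f(z)=\sum_k w_{m,k}x_kz^k$ with the sequence $x=(x_k)_{k\ge0}$. Then
$A^2_m(\cle)$ is the space of all sequences in $\cle$ with
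\[
\|x\|^2=\sum_{k=0}^\infty w_{m,k}\|x_k\|^2<\infty,
\]
and $\langle f,z^k\eta\rangle=\langle x_k,\eta\rangle$ for $\eta\in\cle$.
Pairing with $z^k\eta$ gives formulas in which the weights do not appear:
\begin{equation}\label{adjoints}
\begin{aligned}
(M_z^*x)_k&=x_{k+1},\\
(M_\Phi^*x)_k&=U(Px_k+P^\perp x_{k+1}),\\
(M_\Psi^*x)_k&=P^\perp U^*x_k+PU^*x_{k+1}.
\end{aligned}
\end{equation}
The weights enter the construction of the dilation only through the next lemma.

\begin{Lemma}\label{norm}
If $T$ is an $m$-hypercontraction on $\clh$ and $h\in\clh$, then
\[
\|h\|^2=\sum_{k=0}^\infty w_{m,k}\langle\Delta_mT^{*k}h,T^{*k}h\rangle
+\lim_{k\to\infty}\|T^{*k}h\|^2 .
\]
\end{Lemma}

\begin{proof}
The limit exists because $T$ is a contraction; call it $\ell$. Put
\[
a_0(k)=\|T^{*k}h\|^2-\ell,\qquad
a_n(k)=\langle\Delta_nT^{*k}h,T^{*k}h\rangle\quad(n\ge1).
\]
By \eqref{recursion}, $a_{n+1}(k)=a_n(k)-a_n(k+1)$ for all $n\ge0$. Since the
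sequence $a_0$ tends to zero, so does every $a_n$, and telescoping gives
$a_n(k)=\sum_{j\ge0}a_{n+1}(k+j)$. Using this $m$ times, we get
\[
\|h\|^2-\ell=a_0(0)=\sum_{j_1=0}^\infty\cdots\sum_{j_m=0}^\infty
a_m(j_1+\dots+j_m).
\]
The terms are non-negative, so they may be regrouped. The term $a_m(k)$ occurs
$w_{m,k}$ times, because $(1-t)^{-m}=(1+t+t^2+\cdots)^m$.
\end{proof}

\section{Dilation of the factors}\label{sec-dilation}

We now prove the main implication of Theorem~\ref{main}.

\begin{Theorem}\label{dilation}
Let $(T_1,T_2)\in\clf_m(\clh)$. Then $T=T_1T_2$ is an $m$-hypercontraction and
$(T_1,T_2,T)$ dilates to a tuple of the form \eqref{model}, with $\clr=\{0\}$
if $T$ is pure.
\end{Theorem}

\begin{proof}
\emph{The triple.} Let $\cle=\clh\oplus\clh\oplus\cdots$, and let $P$ be the
projection onto the second summand. Put
$D_i=(\Delta_{m-1}-T_i\Delta_{m-1}T_i^*)^{1/2}$ and define $B,C:\clh\to\cle$ by
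\[
Bh=(D_1T_2^*h,\,D_2h,\,0,\dots),\qquad Ch=(D_1h,\,D_2T_1^*h,\,0,\dots).
\]
Then
\[
C^*C=D_1^2+T_1D_2^2T_1^*=\Delta_{m-1}-T\Delta_{m-1}T^*=\Delta_m,
\]
and symmetrically $B^*B=\Delta_m$. Hence $T$ is an $m$-hypercontraction, and
$Bh\mapsto Ch$ is an isometry of $\ran B$ onto $\ran C$. The orthogonal
complements of both ranges contain a copy of $\cle$, so both have dimension
$\dim\cle$. The isometry therefore extends to a unitary $U$ on $\cle$ with
$UB=C$. By inspection,
\begin{align*}
BT_1^*h&=(D_1T^*h,\,D_2T_1^*h,\,0,\dots)=PCh+P^\perp CT^*h,\\
CT_2^*h&=(D_1T_2^*h,\,D_2T^*h,\,0,\dots)=P^\perp Bh+PBT^*h.
\end{align*}
Since $B=U^*C$, this says that
\begin{equation}\label{key}
CT_1^*=U(PC+P^\perp CT^*),\qquad CT_2^*=P^\perp U^*C+PU^*CT^*.
\end{equation}

\smallskip
\emph{The unitaries.} Consider the vector space of sequences $y=(y_k)_{k\ge0}$
in $\clh$ such that $y_{k+1}=T^*y_k$ for all sufficiently large $k$. The norms
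$\|y_k\|$ are eventually non-increasing, so by polarization the semi-inner
product $\lim_k\langle y_k,y'_k\rangle$ exists. Let $\clr$ be the Hilbert space
obtained by dividing out the null vectors and completing. If $T$ is pure, then
$\clr=\{0\}$.

Applied term by term, $T_1^*$ and $T_2^*$ induce commuting contractions on
$\clr$, which we call $W_1^*$ and $W_2^*$. Their product $W^*$ sends the class
of $(y_k)_k$ to that of $(y_{k+1})_k$. It is thus an isometry, and it has dense
range since it sends the class of $(0,y_0,y_1,\dots)$ to that of $y$. So $W$ is
unitary. The contractions $W_1$ and $W_2$ then have the contractive inverses
$W_2W^*$ and $W_1W^*$, and are unitary too.

\smallskip
\emph{The isometry.} For $h\in\clh$, let $\Gamma h=(CT^{*k}h)_{k\ge0}$, and let
$Jh\in\clr$ be the class of $(T^{*k}h)_{k\ge0}$. As $C^*C=\Delta_m$,
Lemma~\ref{norm} says precisely that
\[
\Pi h=(\Gamma h,Jh)
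\]
defines an isometry from $\clh$ into $A^2_m(\cle)\oplus\clr$. Multiplying
\eqref{key} on the right by $T^{*k}$ and comparing with \eqref{adjoints}, we
obtain
\[
\Gamma T_1^*=M_\Phi^*\Gamma,\qquad \Gamma T_2^*=M_\Psi^*\Gamma .
\]
The remaining relations $\Gamma T^*=M_z^*\Gamma$, $JT_i^*=W_i^*J$ and
$JT^*=W^*J$ hold by construction.
\end{proof}

\section{Factorization results}\label{sec-factorization}

The same coordinates give the converse.

\begin{proof}[Proof of Theorem~\ref{main}]
In view of Theorem~\ref{dilation}, it remains to show that (ii) implies (i).
Let $\Pi$ be the isometry provided by (ii). Since $\Phi\Psi=\Psi\Phi=zI_{\cle}$,
the intertwining relations give $T_1T_2=T_2T_1=T$.

For $x\in A^2_m(\cle)$ and $1\le n\le m$, put
$|x|_n^2=\sum_kw_{n,k}\|x_k\|^2$. The monotonicity of the weights gives
$|M_z^*x|_n\le|x|_n\le|x|_m=\|x\|$. Letting operators on $\cle$ act term by
term, we deduce from \eqref{adjoints} that
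\begin{equation}\label{contractive}
\begin{aligned}
|M_\Phi^*x|_n^2&=|Px|_n^2+|M_z^*P^\perp x|_n^2\le|x|_n^2,\\
|M_\Psi^*x|_n^2&=|P^\perp U^*x|_n^2+|M_z^*PU^*x|_n^2\le|x|_n^2 .
\end{aligned}
\end{equation}
Taking $n=m$ shows that $T_1$ and $T_2$ are contractions, which settles the case
$m=1$.

Let $m\ge2$. Pascal's rule $w_{n,k}-w_{n,k-1}=w_{n-1,k}$, with $w_{n,-1}=0$,
gives $|x|_n^2-|M_z^*x|_n^2=|x|_{n-1}^2$ for $2\le n\le m$. If $\Pi h=(x,y)$,
then $\Pi T^*h=(M_z^*x,W^*y)$ and $\|W^*y\|=\|y\|$. Hence \eqref{recursion}
yields successively
\begin{equation}\label{forms}
\langle\Delta_jh,h\rangle=|x|_{m-j}^2\qquad(j=1,\dots,m-1).
\end{equation}
In particular $\langle\Delta_{m-1}h,h\rangle=|x|_1^2$. Replacing $h$ by
$T_1^*h$ or $T_2^*h$ replaces $x$ by $M_\Phi^*x$ or $M_\Psi^*x$, so
\eqref{class} is the case $n=1$ of \eqref{contractive}.
\end{proof}

Theorems 5.2 and 5.3 of \cite{BD} place the factors on the model space of $T$
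itself, where the coefficient space is
$\cld=\overline{\ran}\,\Delta_m^{1/2}$. They follow by the compression argument
of \cite{DSS,BD}.

\begin{Corollary}\label{compressed}
Let $T$ be an $m$-hypercontraction on $\clh$ and let $T_1,T_2\in\clb(\clh)$.
The conditions of Theorem~\ref{main} are equivalent to the following one.
\begin{enumerate}
\item[\textup{(iii)}] There are a triple $(\cle,U,P)$, an isometry
$V:\cld\to\cle$ and commuting unitaries $W_1,W_2$ on a Hilbert space $\clr$
such that, with $\tilde\Phi=V^*\Phi V$, $\tilde\Psi=V^*\Psi V$ and $W=W_1W_2$,
the tuple $(T_1,T_2,T)$ dilates to
\[
(M_{\tilde\Phi}\oplus W_1,\ M_{\tilde\Psi}\oplus W_2,\ M_z\oplus W)
\quad\text{on } A^2_m(\cld)\oplus\clr
\]
by an isometry whose range $\clq$ satisfies
\[
P_{\clq}(M_z\oplus W)|_{\clq}
=P_{\clq}(M_{\tilde\Phi\tilde\Psi}\oplus W)|_{\clq}
=P_{\clq}(M_{\tilde\Psi\tilde\Phi}\oplus W)|_{\clq}.
\]
\end{enumerate}
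If $T$ is pure, one can take $\clr=\{0\}$.
\end{Corollary}

\begin{proof}
For any dilation as in (iii), the condition on $\clq$ just says that
$T=T_1T_2=T_2T_1$.

Assume (i), and keep the notation of Section~\ref{sec-dilation}. Since
$C^*C=\Delta_m$, we have $C=V\Delta_m^{1/2}$ for an isometry $V:\cld\to\cle$.
Thus $\Gamma=V\Gamma_0$, where $\Gamma_0h=(\Delta_m^{1/2}T^{*k}h)_{k\ge0}$.
Applying $V^*$ to the intertwining relations for $\Gamma$ shows that the
isometry $h\mapsto(\Gamma_0h,Jh)$ gives (iii), with the same space $\clr$.

Assume (iii). As $V$ and $V^*$ are contractions, the inequalities in
\eqref{contractive} imply that $M_{\tilde\Phi}^*$ and $M_{\tilde\Psi}^*$ do not
increase any of the norms $|\cdot|_n$. The argument following
\eqref{contractive} then gives (i).
\end{proof}

Applying Corollary~\ref{compressed} for every $m$ describes the class
$\bigcap_m\clf_m(\clh)$, which is the content of \cite[Theorem 5.4]{BD}.

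\section{Concluding remarks}

We close by recording which parts of the original proof are no longer needed.

\smallskip
(1) In \cite{BD} the unitary summand is built from the strong limit of the
remainders $I-\sum_{k<r}w_{m,k}T^k\Delta_mT^{*k}$. Three inductive computations
show that this limit is positive, is fixed by $X\mapsto TXT^*$, and is not
increased by $X\mapsto T_iXT_i^*$ (Proposition 2.2 and Theorems 2.4 and 4.4
there). A lemma from \cite{Ag} shows that it vanishes in the pure case. By
Lemma~\ref{norm} the limit equals $\lim_kT^kT^{*k}$ for every $m$, and the
remainders never have to be introduced.

\smallskip
(2) Those computations rely on two intermediate positivity results: that
$\Delta_n\ge0$ for $n\le m$, which is quoted from \cite{MV}, and that
$\clf_m(\clh)\subseteq\clf_n(\clh)$ for $n\le m$, which is
\cite[Lemma 3.1]{BD}. We use neither, because telescoping requires only that the
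sequences $a_n$ tend to zero, whatever their signs. For pairs in
$\clf_m(\clh)$, both facts follow afterwards from \eqref{contractive} and
\eqref{forms}.

\smallskip
(3) The transfer function lemma \cite[Lemma 4.1]{BD} and the two block unitaries
constructed for it are replaced by the identities \eqref{key}. These have the
same form as \eqref{adjoints}, so no further computation is required.

\smallskip
(4) Even for $m=1$, the constructions in \cite{Sau,BS1,BD} reach $W_1$ and $W_2$
by way of a strong operator limit, isometries on the closed range of its square
root, and a unitary extension. Admitting sequences that are only eventually
orbits makes $W^*$ surjective from the start, so that nothing has to be
extended.

\begin{thebibliography}{99}

\bibitem{Ag}
J. Agler, {\em Hypercontractions and subnormality},
J. Operator Theory 13 (1985), 203--217.

\bibitem{An}
T. And\^o, {\em On a pair of commutative contractions},
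Acta Sci. Math. (Szeged) 24 (1963), 88--90.

\bibitem{BS1}
J.A. Ball and H. Sau, {\em Functional models for commuting Hilbert-space
contractions}, arXiv:2207.03236.

\bibitem{BS2}
J.A. Ball and H. Sau, {\em Dilation and model theory for pairs of commuting
contractions}, arXiv:2308.07589.

\bibitem{BBD}
S. Barik, M. Bhattacharjee and B.K. Das, {\em Commutant lifting in several
variables}, arXiv:2004.02254.

\bibitem{BCL}
C.A. Berger, L.A. Coburn and A. Lebow, {\em Representation and index theory for
$C^*$-algebras generated by commuting isometries},
J. Funct. Anal. 27 (1978), 51--99.

\bibitem{BD}
M. Bhattacharjee and B.K. Das, {\em Factors of hypercontractions},
J. Operator Theory 85 (2021), 443--462; arXiv:1908.10790.

\bibitem{BDDP}
M. Bhattacharjee, B.K. Das, R. Debnath and S. Panja,
{\em $\mathcal W$-hypercontractions and their model}, arXiv:2205.11301.

\bibitem{DSS}
B.K. Das, J. Sarkar and S. Sarkar, {\em Factorizations of contractions},
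Adv. Math. 322 (2017), 186--200.

\bibitem{Do}
R.G. Douglas, {\em On extending commutative semigroups of isometries},
Bull. London Math. Soc. 1 (1969), 157--159.

\bibitem{Ke}
L. K\'erchy, {\em Isometric asymptotes of power bounded operators},
Indiana Univ. Math. J. 38 (1989), 173--188.

\bibitem{MV}
V. M\"uller and F.-H. Vasilescu, {\em Standard models for some commuting
multioperators}, Proc. Amer. Math. Soc. 117 (1993), 979--989.

\bibitem{O1}
A. Olofsson, {\em An operator-valued Berezin transform and the class of
$n$-hypercontractions}, Integral Equations Operator Theory 58 (2007), 503--549.

\bibitem{O2}
A. Olofsson, {\em Parts of adjoint weighted shifts},
J. Operator Theory 74 (2015), 249--280.

\bibitem{Sau}
H. Sau, {\em And\^o dilations for a pair of commuting contractions: two explicit
constructions and functional models}, arXiv:1710.11368.

\end{thebibliography}

\end{document}
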